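\documentclass[a4paper,12pt,leqno]{article}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand\KK{\mathbb{K}}
\newcommand\RR{\mathbb{R}}
\newcommand\CC{\mathbb{C}}
\newcommand\PP{\mathcal{P}}
\newcommand\dist{\operatorname{dist}}
\newcommand\tr{\operatorname{tr}}
\newcommand\id{\mathrm{id}}
\newcommand\norm[1]{\| #1\|}
\newcommand\Norm[1]{\Bigl\| #1\Bigr\|}

\begin{document}

\title{Openings of subspaces and characterizations of Hilbert space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The closed subspaces of a Banach space $X$ carry two classical topologies,
defined by the \emph{geometric opening} (the gap) and by the \emph{operator
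opening}. Gurarii and Markus asked whether these can coincide when $X$ is not
isomorphic to a Hilbert space. We show that they cannot if $X$ is a Banach
lattice, or if $X$ has an unconditional decomposition into uniformly Hilbertian
summands. For arbitrary $X$ the question is left open, but we prove that
coincidence forces $X$ to be a weak Hilbert space, with lower
$\ell_2$-estimates for all the unconditional basic sequences of $X$ and $X^*$.
We also solve a problem of Markus: the geometric opening satisfies the triangle
inequality precisely in Hilbert spaces and in Radon planes.
\end{abstract}

\tableofcontents

\section{Introduction}

The set $G(X)$ of closed subspaces of a Banach space $X$ can be topologized by
means of the \emph{geometric opening} $\Theta$ of Krein, Krasnoselskii and
Milman \cite{KKM}. Two subspaces are then close if each unit vector of either
one is close to the other. A second possibility is the \emph{operator opening}
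$r$ of Massera and Sch\"affer \cite{MS}, for which two subspaces are close if
one is carried onto the other by an automorphism of $X$ close to the identity.
So $r$ asks that the approximation be performed linearly, and $\Theta$ does
not. The two openings are equal in a Hilbert space, and they always define the
same topology on the set of complemented subspaces; see \cite{Berkson} and
\cite[Theorem 5.2]{Ost}.

Gurarii and Markus \cite{GM} showed that on the whole of $G(X)$ the two
topologies may differ, and they posed the following problem, which is recorded
as unsolved in \cite[5.5]{Ost}: \emph{is there a Banach space, not isomorphic
to a Hilbert space, for which they coincide?} The strongest earlier result that
we know of is Ostrovskii's \cite[Theorem 5.6]{Ost}, according to which such a
space must have type $p$ for all $p<2$ and cotype $q$ for all $q>2$. This
leaves out many spaces, even among those with an unconditional basis. The ones
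closest to Hilbert space are the weak Hilbert spaces of Pisier \cite{PiWH}, for
instance the $2$-convexified Tsirelson space \cite{CS}.

In this paper we settle the problem for Banach lattices. We do not settle it
for arbitrary Banach spaces, but our first two results hold in that generality.
Supposing that the two topologies coincide on $G(X)$, we shall prove the
following:
\begin{itemize}
\item $X$ is a weak Hilbert space (Theorem~\ref{thm:weak}). This is strictly
stronger than the above condition on type and cotype.
\item The unconditional basic sequences of $X$ and of $X^*$ satisfy lower
$\ell_2$-estimates (Theorem~\ref{thm:lower}). Hence every unconditional
decomposition of $X$ is an $\ell_2$-sum.
\item If $X$ is a Banach lattice, in particular if it has an unconditional
basis, then it is isomorphic to a Hilbert space (Theorem~\ref{thm:lattice}).
\end{itemize}

The obstruction which remains available inside a weak Hilbert space is a
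cross-ratio. A generic plane in $\KK^4$ meets the coordinate hyperplanes in
four lines. If the plane is moved slightly then each of its vectors can be
moved along with a small \emph{relative} error in every coordinate, so the
motion is small for all unconditional norms at once. But if the cross-ratio of
the lines changes then no linear map respects all four of them. In order to
detect this we need four unconditional sequences each of which is, somewhere,
much larger than the other three. Our main construction extracts them from a
single finite sequence that badly fails a lower $\ell_2$-estimate. The device
of assembling two-dimensional blocks from several unconditional sequences, and
of testing operators on nested partitions, is taken from the work of Komorowski
and Tomczak-Jaegermann on local unconditional structure \cite{KT}.

There is also an isometric question. In a Hilbert space $\Theta$ is a metric,
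whereas in $\ell_1^2$ it is not, and Markus asked for a description of the
Banach spaces in which $\Theta$ satisfies the triangle inequality
\cite[3.11]{Ost}. The last section gives the complete answer: they are the
Hilbert spaces and the Radon planes.

\section{Preliminaries}

Here we collect our conventions and the known results that will be used. The
scalar field $\KK$ is either $\RR$ or $\CC$, and the norm of $\ell_2^n$ is
written $|\cdot|$.

\paragraph{Openings.}

Let $X$ be a Banach space and let $Y,Z\in G(X)$. Put
\begin{align*}
\Theta_0(Y,Z)&=\sup\{\dist(y,Z)\mid y\in Y,\ \norm y\le 1\}\;,\\
r_0(Y,Z)&=\inf\{\norm{T-\id}\mid T\text{ is an automorphism of }X,\ T(Y)=Z\}\;,
\end{align*}
with $r_0(Y,Z)=1$ if there is no such $T$. The openings are the symmetrizations
\[
\Theta(Y,Z)=\max\{\Theta_0(Y,Z),\Theta_0(Z,Y)\}\;,\qquad
r(Y,Z)=\max\{r_0(Y,Z),r_0(Z,Y)\}\;.
\]
The following facts can be found in \cite[Theorems 3.4 and 4.2]{Ost}:
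\begin{itemize}
\item $\log(1+\Theta)$ and $\log(1+r)$ are metrics, and $\Theta\le r\le 1$;
\item $\Theta(Y^\perp,Z^\perp)=\Theta(Y,Z)$;
\item $\Theta(Y,Z)=1$ if $Y$ and $Z$ have different finite dimensions;
\item in a Hilbert space $r(Y,Z)=\Theta(Y,Z)=\norm{P_Y-P_Z}$, where $P_Y$ and
$P_Z$ are the orthogonal projections.
\end{itemize}
We shall say that \emph{the openings of $X$ agree} if the two metrics define
the same topology on $G(X)$; that is, if $\Theta(Y,Y_n)\to 0$ implies
$r(Y,Y_n)\to 0$. This property is invariant under isomorphisms, so it holds if
$X$ is isomorphic to a Hilbert space.

\paragraph{Unconditional families.}

A finite family $(x_j)$ of nonzero vectors is \emph{$\lambda$-unconditional} if
\[
\Norm{\sum_j\theta_ja_jx_j}\le\lambda\Norm{\sum_j a_jx_j}
\]
for all scalars $a_j$ and $\theta_j$ with $|\theta_j|\le 1$. By a
\emph{$\lambda$-embedding} will be meant a linear map $\iota$ such that
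$\norm w\le\norm{\iota w}\le\lambda\norm w$ for all $w$. If the span of a
$\lambda$-unconditional family is given the new norm
\begin{equation}\label{eq:renorm}
\sum_ja_jx_j\longmapsto
\lambda^{-1}\max_{|\theta_j|\le1}\Norm{\sum_j\theta_ja_jx_j}\;,
\end{equation}
then the family becomes $1$-unconditional, and the inclusion into the original
space is a $\lambda$-embedding.

\paragraph{Euclidean subspaces.}

Two theorems of the local theory will be needed. Both are valid over either
field; see \cite{PiVol}.
\begin{itemize}
\item (Dvoretzky.) For every infinite dimensional Banach space $Z$ and every
$n$ there is a $2$-embedding $\ell_2^n\to Z$.
\item (Milman \cite{Mil}.) There is an absolute constant $C_0$ such that every
finite dimensional normed space $E$ has subspaces $F\subset W\subset E$ for
which $n=\dim(W/F)\ge\frac12\dim E$ and $W/F$ is $C_0$-isomorphic to
$\ell_2^n$.
\end{itemize}

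A Banach space $X$ is a \emph{weak Hilbert space}, with constants
$\delta\in(0,1]$ and $C\ge1$, if for every finite dimensional subspace
$E\subset X$ there are an integer $n\ge\delta\dim E$ and operators
\[
v:\ell_2^n\to E\;,\qquad w:X\to\ell_2^n\;,\qquad
wv=\id\;,\qquad \norm v\norm w\le C\;.
\]
This says that $E$ has a uniformly Euclidean subspace of proportional dimension
which is uniformly complemented in $X$. Such a space has type $p$ for all $p<2$
and cotype $q$ for all $q>2$ \cite{PiWH}. It also has Pisier's \emph{property
(H)}: with $\kappa=(2C/\delta)^2$, any $1$-unconditional family of $m$ unit
vectors satisfies
\begin{equation}\label{eq:H}
m/\kappa\le\Norm{\sum_{i=1}^m x_i}^2\le\kappa m\;.
\end{equation}
A proof is included in the appendix (Lemma~\ref{lem:H}).

\section{Linear gaps}

In this section the agreement of the openings is turned into a statement about
finite dimensional subspaces, from which the weak Hilbert property is deduced.

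\paragraph{Definition and first properties.}

Let $E$ and $F$ be subspaces of a Banach space $Z$. A linear map $S:E\to F$
will be called an \emph{$\eta$-map} if $\norm{Sx-x}\le\eta\norm x$ for all
$x\in E$. We say that $Z$ has \emph{$(\varepsilon,\eta)$-linear gaps} if there
is an $\eta$-map $E\to F$ whenever $E,F\subset Z$ are finite dimensional and
$\Theta(E,F)\le\varepsilon$.

\begin{lemma}\label{lem:embed}
Let $\iota:W\to Z$ be a $\lambda$-embedding. If $Z$ has
$(\varepsilon,\eta)$-linear gaps then $W$ has
$(\varepsilon/\lambda,\lambda\eta)$-linear gaps.
\end{lemma}

\begin{proof}
We have $\Theta(\iota E,\iota F)\le\lambda\Theta(E,F)$, and if
$S:\iota E\to\iota F$ is an $\eta$-map then $\iota^{-1}S\iota$ is a
$\lambda\eta$-map.
\end{proof}

\paragraph{Localization.}

In order to treat a space and its dual together we let $(U,U')$ stand for
either $(X,X^*)$ or $(X^*,X)$. Given a subset $N$ of one member of the pair,
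$N^\circ$ denotes its annihilator in the other member. The next proof adapts
the pasting argument of \cite[Proposition 5.7]{Ost}.

\begin{lemma}\label{lem:local}
Assume that the openings of $X$ agree, and let $\eta>0$. For either choice of
$(U,U')$ there are $\varepsilon\in(0,1]$ and a finite set $N\subset U'$ such
that $N^\circ$ has $(\varepsilon,\eta)$-linear gaps.
\end{lemma}

\begin{proof}
Suppose not. Then we can choose, recursively, finite subsets
$\emptyset=N_0\subset N_1\subset\cdots$ of the unit ball of $U'$ and finite
dimensional subspaces $E_n,F_n\subset N_{n-1}^\circ$ with the following
properties, where $Z_n=\sum_{k\le n}(E_k+F_k)$:
\begin{enumerate}
\item $\Theta(E_n,F_n)\le1/n$, and there is no $\eta$-map $E_n\to F_n$;
\item $\norm z\le2\max_{f\in N_n}|\langle z,f\rangle|$ for all $z\in Z_n$.
\end{enumerate}
The second property gives $\norm z\le2\norm{z+w}$ for $z\in Z_n$ and
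$w\in N_n^\circ$. So if
\[
u=z'+z+w\;,\qquad z'\in Z_{n-1}\;,\quad z\in E_n+F_n\;,\quad w\in N_n^\circ\;,
\]
then $\norm{z'}\le2\norm u$ and $\norm{z'+z}\le2\norm u$. Hence $P_nu=z$
defines a projection of norm at most $4$ on $Z_n+N_n^\circ$. Its kernel
$Z_{n-1}+N_n^\circ$ is closed in the topology $\sigma(U,U')$, and thus it
contains the $\sigma(U,U')$-closure $R_n$ of $\sum_{k\neq n}E_k$. Let
\[
Y=R_n+E_n\;,\qquad Y_n=R_n+F_n\;.
\]
Both subspaces are $\sigma(U,U')$-closed, and $Y$, being the closure of
$\sum_kE_k$, does not depend on $n$. For $u\in Y$ we have
$\dist(u,Y_n)\le\dist(P_nu,F_n)\le4\norm u/n$, and symmetrically for
$u\in Y_n$. So $\Theta(Y,Y_n)\le4/n$.

We claim that for large $n$ there are operators $T_n$ on $U$ such that
$T_n(Y)=Y_n$ and $\norm{T_n-\id}\to0$. If $U=X$ this is the hypothesis. If
$U=X^*$ then $Y=M^\perp$ and $Y_n=M_n^\perp$ for some $M,M_n\in G(X)$, and
$\Theta(M,M_n)\to0$. So there are automorphisms $C_n\to\id$ of $X$ with
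$C_n(M_n)=M$, and we take $T_n=C_n^*$.

Now $P_nT_n$ maps $E_n$ into $F_n$, and for $x\in E_n$ we have
\[
\norm{P_nT_nx-x}=\norm{P_n(T_nx-x)}\le4\norm{T_n-\id}\,\norm x\;.
\]
For large $n$ this contradicts the choice of $E_n$ and $F_n$.
\end{proof}

\paragraph{Liftings.}

An operator into a quotient gives rise to a small perturbation of a subspace.
Perturbations of this kind go back to R.~Douady; see \cite{Ost}.

\begin{lemma}\label{lem:lift}
Let $Z$ be an infinite dimensional Banach space with
$(\varepsilon,1/18)$-linear gaps, let $F\subset W\subset Z$ be finite
dimensional subspaces, and let $q:W\to W/F$ be the quotient map. For every
operator $u:\ell_2^n\to W/F$ there is $v:\ell_2^n\to W$ such that $qv=u$ and
$\norm v\le(9/\varepsilon)\norm u$.
\end{lemma}

\begin{proof}
As in the previous proof, there is a closed subspace $Z'\subset Z$ of finite
codimension such that $\norm w\le2\norm{w+z}$ for all $w\in W$ and $z\in Z'$.
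Let $j:\ell_2^n\to Z'$ be a $2$-embedding. Then
\[
\max\{|h|,\norm w\}\le3\norm{jh+w}\le9\max\{|h|,\norm w\}\;,
\]
so $V=\ell_2^n\oplus_\infty W$ has a $9$-embedding into $Z$. By
Lemma~\ref{lem:embed}, $V$ has $(t,1/2)$-linear gaps with $t=\varepsilon/9$.

We may assume $\norm u=1$. Consider the following subspaces of $V$:
\[
E=\ell_2^n\oplus F\;,\qquad E'=\{(h,w)\mid qw=t\,uh\}\;.
\]
For each $h$ there is $w_h\in W$ with $qw_h=t\,uh$ and $\norm{w_h}\le t|h|$.
Since $(h,w)\in E$ if and only if $(h,w+w_h)\in E'$, we have
$\Theta(E,E')\le t$. Let $S:E\to E'$ be a $1/2$-map, and write
$S(h,0)=(Ah,Bh)$. Then
\[
\norm{A-\id}\le1/2\;,\qquad\norm B\le1/2\;,\qquad qB=t\,uA\;,
\]
and $v=t^{-1}BA^{-1}$ is as required.
\end{proof}

\paragraph{The weak Hilbert property.}

Liftings in $X^*$ are extensions in $X$. The relation between extensions of
Hilbert space valued operators and weak type is due to Milman and Pisier
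\cite{MP}, and in our situation it takes the following direct form.

\begin{theorem}\label{thm:weak}
If the openings of $X$ agree then $X$ and $X^*$ are weak Hilbert spaces.
\end{theorem}

\begin{proof}
We may assume that $X$ is infinite dimensional. Let $(U,U')$ be either of the
two pairs. By Lemma~\ref{lem:local} there are $\varepsilon>0$ and finite
dimensional subspaces $D\subset U$ and $D'\subset U'$ such that both
$U_0=(D')^\circ$ and $U_0'=D^\circ$ have $(\varepsilon,1/18)$-linear gaps. Put
$K=9/\varepsilon$. Let $U_1$ be a closed complement of $D$ in $U$. There is a
constant $\lambda$ such that for all $x\in U_1$
\begin{equation}\label{eq:norming}
\norm x\le\lambda\dist(x,D)
=\lambda\sup\{|\langle x,f\rangle|\mid f\in U_0',\ \norm f\le1\}\;.
\end{equation}

First let $E$ be a finite dimensional subspace of $U_0\cap U_1$. Milman's
theorem gives us $F\subset W\subset E$ and an isomorphism $u:\ell_2^n\to W/F$
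with $n\ge\frac12\dim E$, $\norm u\le C_0$ and $\norm{u^{-1}}\le1$. By
Lemma~\ref{lem:lift}, applied in $U_0$, it has a lifting $v:\ell_2^n\to W$ with
$\norm v\le KC_0$. The operator $w_0=u^{-1}q:W\to\ell_2^n$ satisfies
$\norm{w_0}\le1$ and $w_0v=\id$.

Let us extend $w_0$ to $U$. By \eqref{eq:norming} and compactness there is a
finite dimensional subspace $L\subset U_0'$ such that the natural map
$W\to L^*$ is bounded below by $1/(2\lambda)$. So its adjoint $\pi:L\to W^*$
induces an isomorphism $L/\ker\pi\to W^*$ whose inverse has norm at most
$2\lambda$. By Lemma~\ref{lem:lift}, now applied in $U_0'$, there is
$s:\ell_2^n\to L$ such that $\pi s=w_0^*$ and $\norm s\le2\lambda K$. The
formula
\[
wx=\bigl(\langle x,se_1\rangle,\ldots,\langle x,se_n\rangle\bigr)
\]
defines an extension $w:U\to\ell_2^n$ of $w_0$ with $\norm w\le2\lambda K$.
Thus $wv=\id$ and $\norm v\norm w\le2\lambda K^2C_0$.

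Finally, let $E\neq\{0\}$ be any finite dimensional subspace of $U$, and let
$m$ be the codimension of $U_0\cap U_1$. If $\dim E\ge2m$ we apply the above to
$E\cap U_0\cap U_1$ and obtain $n\ge\frac14\dim E$. If $\dim E<2m$ we take
$n=1$ and use the Hahn--Banach theorem.
\end{proof}

\begin{example}
Let $p_n\to2$ and $k_n^{|1/p_n-1/2|}\to\infty$. The space
$\bigl(\bigoplus_n\ell_{p_n}^{k_n}\bigr)_{\ell_2}$ has every type $p<2$ and
every cotype $q>2$, so \cite[Theorem 5.6]{Ost} does not apply to it. It fails
\eqref{eq:H}, and thus the openings do not agree in any space that contains it.
\end{example}

\section{Unconditional bases}

This section is finite dimensional. Its aim is to show that a space with
property (H) cannot have linear gaps if it has an unconditional basis which is
far from satisfying a lower $\ell_2$-estimate.

\paragraph{Four lines in a plane.}

Let $I$ be a finite set, and let $V$ be a normed space with a $1$-unconditional
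basis $(x_{k,i})$ indexed by $k\in\{1,2,3,4\}$ and $i\in I$. We use the basis
to identify $V$ with $(\KK^4)^I$, and for $A\subset I$ we write
\[
N_k(A)=\Norm{\sum_{i\in A}x_{k,i}}\;.
\]
For $t\ge0$ define a plane $L_t\subset\KK^4$ and a subspace $E_t\subset V$ by
\[
L_t=\bigl\{\bigl(a,\ b,\ a+b,\ a-(1+t)b\bigr)\mid a,b\in\KK\bigr\}\;,\qquad
E_t=(L_t)^I\;.
\]

\begin{lemma}\label{lem:gap}
For all $\varepsilon\in(0,1]$ we have $\Theta(E_0,E_\varepsilon)\le2\varepsilon$.
\end{lemma}

\begin{proof}
Let $\{s,t\}=\{0,\varepsilon\}$. By unconditionality it suffices to find, for
each $\xi\in L_s$, a vector $\xi'\in L_t$ such that
$|\xi_k'-\xi_k|\le2\varepsilon|\xi_k|$ for all $k$. Let $a=\xi_1$ and
$b=\xi_2$.

If $|\xi_4|\ge|b|/2$ let $\xi'$ have the same parameters $(a,b)$. Only the
fourth coordinate changes, and it does so by
$\varepsilon|b|\le2\varepsilon|\xi_4|$.

Otherwise $|\xi_3|=|\xi_4+(2+s)b|\ge|b|$, and we let $\xi'$ have the parameters
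$\bigl(a,\frac{1+s}{1+t}b\bigr)$. Only the second and third coordinates change,
each by at most $\varepsilon|b|$.
\end{proof}

\begin{lemma}\label{lem:nomap}
Let $\varepsilon\in(0,1]$ and $0<\tau<\varepsilon/14$, and assume that the
following conditions hold:
\begin{enumerate}
\item\label{c1} $\norm{x_{3,i}}\le\norm{x_{2,i}}$ and
$\norm{x_{4,i}}\le\norm{x_{2,i}}$ for all $i\in I$;
\item\label{c2} whenever $I=I_1\cup I_2\cup I_3\cup I_4$, there are $k$ and a
nonempty set $A\subset I_k$ such that $N_l(A)\le\tau N_k(A)$ for all $l\neq k$.
\end{enumerate}
Then there is no $1/6$-map $E_0\to E_\varepsilon$.
\end{lemma}

\begin{proof}
Suppose that $S$ is such a map. Each $\sigma\in\{-1,1\}^I$ defines an isometry
$M_\sigma$ of $V$, which multiplies the $i$-th copy of $\KK^4$ by $\sigma_i$
and preserves $E_0$ and $E_\varepsilon$. Replacing $S$ by the average of the
maps $M_\sigma SM_\sigma$, we may assume that $S$ is a direct sum of linear
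maps $S_i:L_0\to L_\varepsilon$.

The following vectors belong to $L_0$, and the $k$-th coordinate of $p_k$ is
zero:
\[
p_1=(0,1,1,-1)\;,\quad p_2=(1,0,1,1)\;,\quad
p_3=(1,-1,0,2)\;,\quad p_4=(1,1,2,0)\;.
\]
Fix $i\in I$. For $\xi\in L_0$ with parameters $(a,b)$ let $\Delta_k$ be the
$k$-th coordinate of $S_i\xi-\xi$, and let $d_k=d_{k,i}$ be the value of
$\Delta_k$ at $\xi=p_k$. For some scalars $\alpha$ and $\beta$ we have
\[
\Delta_1=\alpha a+d_1b\;,\qquad\Delta_2=d_2a+\beta b\;,
\]
and the condition $S_i\xi\in L_\varepsilon$ means that
\[
\Delta_3=\Delta_1+\Delta_2\;,\qquad
\Delta_4=\Delta_1-(1+\varepsilon)\Delta_2-\varepsilon b\;.
\]
Evaluating at $p_3$ and $p_4$ we get
\[
d_3=\alpha-d_1+d_2-\beta\;,\qquad
d_4=\alpha+d_1-(1+\varepsilon)(d_2+\beta)-\varepsilon\;,
\]
and therefore
\begin{equation}\label{eq:cross}
\varepsilon(1+\beta)=2d_1-(2+\varepsilon)d_2+d_3-d_4\;.
\end{equation}
Since $\beta$ is the value of $\Delta_2$ at $p_1$, condition \ref{c1} gives
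\[
|\beta|\,\norm{x_{2,i}}\le\tfrac16\norm{x_{2,i}+x_{3,i}-x_{4,i}}
\le\tfrac12\norm{x_{2,i}}\;.
\]
So $|1+\beta|\ge1/2$, and \eqref{eq:cross} yields
$\max_k|d_k|\ge\varepsilon/14$.

Hence the sets $I_k=\{i\in I\mid|d_{k,i}|\ge\varepsilon/14\}$ cover $I$. Let
$k$ and $A$ be as in condition \ref{c2}, and let $x\in E_0$ be the vector whose
$i$-th component is $p_k$ for $i\in A$, and zero otherwise. Then
\[
\frac\varepsilon{14}N_k(A)\le\Norm{\sum_{i\in A}d_{k,i}x_{k,i}}
\le\norm{Sx-x}\le\frac16\norm x\le\frac13\sum_{l\neq k}N_l(A)\le\tau N_k(A)\;,
\]
which is a contradiction because $N_k(A)>0$.
\end{proof}

\paragraph{Mass and gain.}

From here to the end of the section $W$ is a normed space with a finite
$1$-unconditional basis $(y_j)_{j\in J}$. We put $\mu_j=\norm{y_j}^2$, and we
order $J$ linearly so that $\mu_j$ is nonincreasing. The notation $A<B$ means
that all the elements of $A$ precede all those of $B$. For $A\subset J$ let
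\[
y_A=\sum_{j\in A}y_j\;,\qquad\varphi(A)=\norm{y_A}^2\;,\qquad
\mu(A)=\sum_{j\in A}\mu_j\;.
\]
The function $\varphi$ is monotone and its square root is subadditive. We call
$\mu(A)$ the \emph{mass} of $A$ and, if $A\neq\emptyset$, we call
\[
\gamma(A)=\mu(A)/\varphi(A)
\]
the \emph{gain} of $A$.

We shall assume that \eqref{eq:H} holds in $W$ with a constant $\kappa\ge1$.
Then, for all pairwise disjoint sets $A_1,\ldots,A_m\subset J$ with union $A$,
\begin{equation}\label{eq:Hsets}
\frac m\kappa\min_s\varphi(A_s)\le\varphi(A)\le\kappa m\max_s\varphi(A_s)\;.
\end{equation}
Let us also fix a number $\Gamma\ge20$ large enough for the following to hold:
\begin{equation}\label{eq:Gamma}
2^{g/(2\kappa)-1}\ge32\kappa g\qquad\text{for all }g\ge\Gamma\;.
\end{equation}

\begin{lemma}\label{lem:blocks}
Let $g\ge1$. Any set $B\subset J$ can be partitioned into sets
$B_1<\cdots<B_n<R$, where possibly $n=0$ or $R=\emptyset$, such that
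$g\le\gamma(B_s)\le2g$ for all $s$, and such that each of the sets
$B_1,\ldots,B_n,R$ has mass at most $2g\varphi(B)$.
\end{lemma}

\begin{proof}
Run through $B$ in increasing order, and close the current block as soon as its
gain is at least $g$. If the block $A\cup\{j\}$ is closed at $j$ then
\[
\mu(A\cup\{j\})\le g\varphi(A)+\varphi(\{j\})\le2g\varphi(A\cup\{j\})\;.
\]
The remainder satisfies $\mu(R)\le g\varphi(R)$. The bound on the masses
follows from the monotonicity of $\varphi$.
\end{proof}

\begin{lemma}\label{lem:spread}
If $\gamma(A)\ge g\ge\Gamma$ then
$\max_{j\in A}\mu_j\ge32\kappa g\min_{j\in A}\mu_j$.
\end{lemma}

\begin{proof}
Let $Q$ be the ratio of the maximum to the minimum. Divide $A$ into at most
$1+\log_2Q$ classes, in each of which the numbers $\mu_j$ differ by a factor of
at most $2$. Some class $A'$ has $\mu(A')\ge\mu(A)/(1+\log_2Q)$, and
\eqref{eq:Hsets}, applied to singletons, gives
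$\varphi(A)\ge\varphi(A')\ge\mu(A')/(2\kappa)$. So $g\le2\kappa(1+\log_2Q)$,
and the conclusion follows from \eqref{eq:Gamma}.
\end{proof}

Thus a set of large gain separates the scales of the vectors that precede it
from the scales of those that follow it. This lets us reproduce the masses of
an earlier set inside a later one, in such a way that the copy has bounded
gain:

\begin{lemma}\label{lem:copy}
Let $g\ge\Gamma$, and let $S<M<T$ be nonempty subsets of $J$ such that
\[
\gamma(M)\ge g\;,\qquad\gamma(T)\le2g\;,\qquad\mu(T)\ge\mu(S)/2\;.
\]
There are pairwise disjoint nonempty sets $D_i\subset T$, $i\in S$, such that
for all $A\subset S$
\[
\frac{\mu(A)}{64\kappa^2g}\le\varphi\Bigl(\bigcup_{i\in A}D_i\Bigr)
\le\frac{\mu(A)}g\;.
\]
\end{lemma}

\begin{proof}
Let $\nu=\min_{i\in S}\mu_i$ and $\rho=\nu/(32\kappa g)$. By
Lemma~\ref{lem:spread}, applied to $M$, we have $\mu_j\le\rho$ for all
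$j\in T$. Run through $T$, closing a piece as soon as $\varphi$ reaches $\rho$
on it. This produces $n$ pieces on which $\rho\le\varphi\le4\rho$, and a
remainder on which $\varphi<\rho$. By \eqref{eq:Hsets},
\[
4\kappa(n+1)\rho\ge\varphi(T)\ge\frac{\mu(T)}{2g}\ge\frac{\mu(S)}{4g}\;.
\]
So $n+1\ge2\mu(S)/\nu$, and since $\mu(S)\ge\nu$ we obtain $n\ge\mu(S)/\nu$.
Hence we can assign $\lfloor\mu_i/\nu\rfloor\ge1$ pieces to each $i\in S$
without using any piece twice. Let $D_i$ be their union. The number of pieces
in $\bigcup_{i\in A}D_i$ lies between $\mu(A)/(2\nu)$ and $\mu(A)/\nu$, and
both inequalities follow from \eqref{eq:Hsets}.
\end{proof}

\paragraph{Towers.}

Let $B\subset J$ be nonempty. By a \emph{tower of height $m$} in $B$ will be
meant the following data:
\begin{itemize}
\item a set $I\subset B$ such that $\mu(I)\ge10^{1-m}\mu(B)$;
\item pairwise disjoint nonempty sets $D_{k,i}\subset B$, for $1\le k\le m$ and
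$i\in I$;
\item partitions $\PP_1,\ldots,\PP_m$ of $I$, each of which refines the next.
\end{itemize}
Writing $\varphi_k(A)=\varphi\bigl(\bigcup_{i\in A}D_{k,i}\bigr)$, we require
that for all $k$ and all $P\in\PP_k$
\begin{align}
\frac{\mu(A)}{64\kappa^2\Gamma^{k-1}}\le\varphi_k(A)
&\le\frac{\mu(A)}{\Gamma^{k-1}}&&\text{for all }A\subset P\;,\label{eq:t1}\\
\varphi_l(P)&\le10^{k-2}\,\frac{\mu(P)}{\Gamma^{k-1}}
&&\text{for all }l<k\;.\label{eq:t2}
\end{align}

\begin{lemma}\label{lem:tower}
If $\gamma(B)\ge\Gamma^m$ then there is a tower of height $m$ in $B$.
\end{lemma}

\begin{proof}
For $m=1$ take $I=B$, $D_{1,i}=\{i\}$, and the partition into singletons.

Assume that the statement holds for $m$, put $g=\Gamma^m$, and let
$\gamma(B)\ge\Gamma^{m+1}\ge20g$. Partition $B$ as in Lemma~\ref{lem:blocks}.
The blocks $B_s$ and the remainder have mass at most $\omega=\mu(B)/10$. For
each integer $t\ge0$ list, in increasing order, the blocks whose mass belongs
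to $(2^{-t-1}\omega,2^{-t}\omega]$, and group them into consecutive triples
$S<M<T$. At most two blocks are left over for each $t$. So the mass which lies
outside all the triples, including the remainder, is at most
\[
\omega+\sum_{t\ge0}2\cdot2^{-t}\omega=\mu(B)/2\;.
\]
The first block of a triple carries at least one fifth of the mass of the
triple. Therefore the first blocks $S$ have total mass at least $\mu(B)/10$.

By the induction hypothesis each first block $S$ contains a tower of height
$m$, whose index set we denote by $I_S$. Let $I$ be the union of the sets
$I_S$, so that $\mu(I)\ge10^{-m}\mu(B)$. For $k\le m$ keep the sets $D_{k,i}$
of these towers, and let $\PP_k$ be the union of their $k$-th partitions. Let
$\PP_{m+1}$ consist of the sets $I_S$. For $i\in I_S$ let $D_{m+1,i}\subset T$
be the set which Lemma~\ref{lem:copy} provides for the triple $S<M<T$.

All the sets $D_{k,i}$ are pairwise disjoint, and only the conditions for
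$k=m+1$ are new. Condition \eqref{eq:t1} is the conclusion of
Lemma~\ref{lem:copy}. For $l\le m$ and $i\in I_S$ we have $D_{l,i}\subset S$,
whence
\[
\varphi_l(I_S)\le\varphi(S)\le\mu(S)/g\le10^{m-1}\mu(I_S)/\Gamma^m\;,
\]
which is \eqref{eq:t2}.
\end{proof}

\paragraph{Failure of linear gaps.}

A tower of height four supplies the basis needed in Lemma~\ref{lem:nomap}.

\begin{theorem}\label{thm:finite}
For all $\kappa\ge1$ and $\varepsilon\in(0,1]$ there is a number
$\gamma_0=\gamma_0(\kappa,\varepsilon)\ge1$ with the following property. If a
normed space $W$ satisfies \eqref{eq:H} and has a finite $1$-unconditional
basis $(y_j)_{j\in J}$ such that
\[
\sum_{j\in J}\norm{y_j}^2\ge\gamma_0\Norm{\sum_{j\in J}y_j}^2>0\;,
\]
then $W$ does not have $(2\varepsilon,1/6)$-linear gaps.
\end{theorem}

\begin{proof}
Choose $\Gamma\ge20$ so that \eqref{eq:Gamma} holds and
\[
\tau:=160\kappa\Gamma^{-1/4}<\varepsilon/14\;,
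\]
and let $\gamma_0=\Gamma^4$. By Lemma~\ref{lem:tower} there is a tower of
height $4$ in $J$. The vectors
\[
x_{k,i}=\Gamma^{k/4}\,y_{D_{k,i}}
\]
form a $1$-unconditional basis of a subspace $V\subset W$, for which
$N_k(A)^2=\Gamma^{k/2}\varphi_k(A)$. By Lemma~\ref{lem:gap} it is enough to
verify the two conditions of Lemma~\ref{lem:nomap}.

Let $A\subset P\in\PP_k$. By \eqref{eq:t1} we have
\[
\Gamma^{1-k/2}\mu(A)\le64\kappa^2N_k(A)^2\;.
\]
If $l>k$ then $A$ is contained in a member of $\PP_l$, so
$N_l(A)^2\le\Gamma^{1-l/2}\mu(A)$, again by \eqref{eq:t1}. Hence
\begin{equation}\label{eq:above}
N_l(A)\le8\kappa\Gamma^{-1/4}N_k(A)\le\tau N_k(A)\qquad(l>k)\;.
\end{equation}
Taking $k=2$ and $A=\{i\}$ we obtain condition \ref{c1}. If, in addition,
$\mu(A)\ge\mu(P)/4$, then for $l<k$ the inequality \eqref{eq:t2} gives
\[
N_l(A)^2\le\Gamma^{l/2}\varphi_l(P)\le400\,\Gamma^{-1/2}\,\Gamma^{1-k/2}\mu(A)\;,
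\]
and thus
\begin{equation}\label{eq:below}
N_l(A)\le\tau N_k(A)\qquad(l<k)\;.
\end{equation}

Now let $I=I_1\cup\cdots\cup I_4$. For some $k$ we have $\mu(I_k)\ge\mu(I)/4$,
and for this $k$ there is $P\in\PP_k$ such that the set $A=P\cap I_k$ satisfies
$\mu(A)\ge\mu(P)/4$. Then \eqref{eq:above} and \eqref{eq:below} prove condition
\ref{c2}.
\end{proof}

\section{Banach lattices}

We now return to infinite dimensional spaces and combine the two previous
sections.

\paragraph{Lower estimates.}

The next result makes no structural assumption on $X$.

\begin{theorem}\label{thm:lower}
Assume that the openings of $X$ agree. For each $\lambda\ge1$ there is a
constant $C_\lambda$ such that every finite $\lambda$-unconditional family
$(x_j)$, in $X$ or in $X^*$, satisfies
\[
\sum_j\norm{x_j}^2\le C_\lambda\Norm{\sum_jx_j}^2\;.
\]
\end{theorem}

\begin{proof}
Let $U$ be $X$ or $X^*$. By Theorem~\ref{thm:weak}, $U$ is a weak Hilbert
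space, say with constants $\delta$ and $C$. Any space that has a
$\lambda$-embedding into $U$ is then a weak Hilbert space with constants
$\delta$ and $\lambda C$, so it satisfies \eqref{eq:H} with
$\kappa=(2\lambda C/\delta)^2$. By Lemma~\ref{lem:local} there are
$\varepsilon\in(0,1]$ and a closed subspace $U_0\subset U$, of finite
codimension $m\ge1$, which has $\bigl(\varepsilon,1/(18\lambda)\bigr)$-linear
gaps. Let
\[
Qu=\sum_{l=1}^mf_l(u)e_l\qquad(f_l\in U^*,\ \norm{e_l}=1)
\]
be a projection on $U$ with kernel $U_0$, and put
\[
g=\gamma_0\bigl(\kappa,\varepsilon/(6\lambda)\bigr)\;,\qquad
n_0=4m^2\kappa\lambda^2\sum_{l=1}^m\norm{f_l}^2\;.
\]

Now let $(x_j)_{j\in J}$ be a $\lambda$-unconditional family in $U$. By
\eqref{eq:renorm} there are a space $W$ with a $1$-unconditional basis
$(y_j)_{j\in J}$ and a $\lambda$-embedding $\iota:W\to U$ such that
$\iota y_j=x_j$. Partition $J$ into $B_1,\ldots,B_n,R$ as in
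Lemma~\ref{lem:blocks}, and let $W_s$ be the span of $(y_j)_{j\in B_s}$. We
claim that $n\le n_0$.

For each $s$, at least one of the functionals $f_l\circ\iota$ has norm greater
than $1/(2m)$ on $W_s$. Otherwise $\norm{Q\iota w}\le\norm w/2$ for all
$w\in W_s$, and thus $2(\id-Q)\iota$ would be a $3\lambda$-embedding of $W_s$
into $U_0$. By Lemma~\ref{lem:embed}, $W_s$ would have
$\bigl(\varepsilon/(3\lambda),1/6\bigr)$-linear gaps, which contradicts
Theorem~\ref{thm:finite} because $\gamma(B_s)\ge g$.

Suppose that $f_l\circ\iota$ has norm greater than $1/(2m)$ on $n_l$ of the
spaces $W_s$. In each of them choose a unit vector $w_s$ with
$f_l(\iota w_s)>1/(2m)$. These vectors have disjoint supports, so \eqref{eq:H}
gives
\[
\frac{n_l}{2m}\le\lambda\norm{f_l}\,\Norm{\sum_sw_s}
\le\lambda\norm{f_l}\sqrt{\kappa n_l}\;.
\]
Hence $n\le\sum_ln_l\le n_0$, as claimed.

It follows from Lemma~\ref{lem:blocks} that $\mu(J)\le2g(n_0+1)\varphi(J)$, and
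therefore
\[
\sum_j\norm{x_j}^2\le\lambda^2\mu(J)\le2\lambda^2g(n_0+1)\Norm{\sum_jx_j}^2\;.
\qedhere
\]
\end{proof}

\paragraph{Unconditional decompositions.}

In the presence of projections, a lower estimate in $X^*$ is an upper estimate
in $X$.

\begin{corollary}\label{cor:decomp}
Let $(X_n)$ be an unconditional Schauder decomposition of a Banach space $X$
whose openings agree. Then $X$ is canonically isomorphic to
$\bigl(\bigoplus_nX_n\bigr)_{\ell_2}$. In particular, if the spaces $X_n$ are
uniformly isomorphic to Hilbert spaces then $X$ is isomorphic to a Hilbert
space.
\end{corollary}

\begin{proof}
Let $P_n$ be the coordinate projections, and let $\lambda$ bound the norms of
the finite sums $\sum\theta_nP_n$ with $|\theta_n|\le1$. Let
$x=\sum_{n\le m}P_nx$, and let $f\in X^*$ be a functional of norm one such that
$f(x)=\norm x$. The nonzero vectors among $P_1x,\ldots,P_mx$ form a
$\lambda$-unconditional family, and so do those among $P_1^*f,\ldots,P_m^*f$.
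By Theorem~\ref{thm:lower} we have $\sum_n\norm{P_nx}^2\le C_\lambda\norm x^2$
and $\sum_{n\le m}\norm{P_n^*f}^2\le\lambda^2C_\lambda$. The latter implies
\[
\norm x^2=\Bigl|\sum_{n\le m}(P_n^*f)(P_nx)\Bigr|^2
\le\lambda^2C_\lambda\sum_n\norm{P_nx}^2\;.\qedhere
\]
\end{proof}

\paragraph{The problem of Gurarii and Markus for lattices.}

A Banach lattice satisfies a \emph{lower $2$-estimate} if there is a constant
$C$ such that $\sum\norm{x_j}^2\le C\norm{\sum x_j}^2$ for all finite families
of pairwise disjoint elements. It satisfies an \emph{upper $2$-estimate} if,
instead, $\norm{\sum x_j}^2\le C\sum\norm{x_j}^2$. We shall use two standard
facts \cite[Sections 1.b and 1.f]{LT}, which for complex lattices are applied
to the real part:
\begin{itemize}
\item $X$ satisfies an upper $2$-estimate if and only if $X^*$ satisfies a
lower one;
\item a lattice that satisfies both estimates is isomorphic to an $L_2$-space.
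\end{itemize}

\begin{theorem}\label{thm:lattice}
For a Banach lattice $X$, the geometric opening and the operator opening define
the same topology on $G(X)$ if and only if $X$ is isomorphic to a Hilbert
space.
\end{theorem}

\begin{proof}
Assume that the openings agree. Pairwise disjoint nonzero elements of a Banach
lattice form a $1$-unconditional family. So, by Theorem~\ref{thm:lower}, both
$X$ and $X^*$ satisfy a lower $2$-estimate, and the two facts above apply. The
converse was noted in the preliminaries.
\end{proof}

\begin{example}
The openings do not agree in the $2$-convexified Tsirelson space \cite{CS}, in
its dual, or in the space of \cite{ABR}, all of which are weak Hilbert spaces
with unconditional bases. By Corollary~\ref{cor:decomp}, neither do they agree
in the weak Hilbert spaces of \cite{KT}, which have no unconditional basis but
have unconditional decompositions into two-dimensional subspaces.
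\end{example}

\begin{remark}
Our argument does not reach an arbitrary weak Hilbert space, because
Lemma~\ref{lem:gap} makes a separate choice for each index $i$ and needs
unconditionality in order to assemble these choices. Whether a non-Hilbertian
space that satisfies the conclusions of Theorems~\ref{thm:weak}
and~\ref{thm:lower} can have openings that agree remains open.
\end{remark}

\section{The triangle inequality}

We conclude with the problem of Markus. Nothing from the last three sections is
needed here.

\paragraph{Lines in a plane.}

Let $P$ be a two-dimensional normed space, and let $[\cdot,\cdot]$ be a nonzero
alternating bilinear form on $P$. The \emph{antinorm} of $P$ is the norm
\[
\norm y_a=\sup\{|[x,y]|\mid\norm x\le1\}\;.
\]
We say that $P$ is a \emph{Radon plane} if the function
$b(y)=\norm y/\norm y_a$ is constant on $P\setminus\{0\}$. For real scalars
this is the classical notion, and examples are the Euclidean plane and the
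plane whose unit ball is a regular hexagon; see \cite{MSw}. We use the same
name for complex scalars.

For nonzero vectors $x$ and $y$ of any normed space put
$s(x,y)=\dist(x,\KK y)/\norm x$. This is the sine function studied in
\cite{BMT}. In $P$ the functional $[\cdot,y]$ has kernel $\KK y$ and norm
$\norm y_a$, and thus
\begin{equation}\label{eq:sine}
s(x,y)=\frac{|[x,y]|}{\norm x\norm y}\,b(y)\;,\qquad
\Theta(\KK x,\KK y)=\frac{|[x,y]|}{\norm x\norm y}\max\{b(x),b(y)\}\;.
\end{equation}

\begin{lemma}\label{lem:radon}
The geometric opening satisfies the triangle inequality on $G(P)$ if and only
if $P$ is a Radon plane.
\end{lemma}

\begin{proof}
Let $P$ be a Radon plane. Since $\Theta\le1$, with equality for subspaces of
different dimensions, we only need to consider three lines. If they are spanned
by unit vectors $x$, $y$ and $z$, the identity $[x,z]y=[y,z]x+[x,y]z$ gives
$|[x,z]|\le|[x,y]|+|[y,z]|$. By \eqref{eq:sine} this is the triangle
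inequality.

Conversely, assume that the triangle inequality holds, and let $p,q\in P$ be
linearly independent. For $t\in\RR$ put $x_t=p+t(q-p)$, $n(t)=\norm{x_t}$ and
$\beta(t)=b(x_t)$. The functions $\norm{x_t}$ and $\norm{x_t}_a$ are positive
and convex. So $n$ and $\beta$ are locally Lipschitz, and they are
differentiable outside a countable set. Since
$[x_t,x_{t'}]=(t'-t)[p,q]$, the triangle inequality for the lines through
$x_{t-h}$, $x_t$ and $x_{t+h}$, with $h>0$, reads
\begin{multline*}
2n(t)\max\{\beta(t-h),\beta(t+h)\}\\
\le n(t+h)\max\{\beta(t-h),\beta(t)\}+n(t-h)\max\{\beta(t),\beta(t+h)\}\;.
\end{multline*}
At a point where $n$ and $\beta$ are differentiable this becomes
\[
2n(t)\beta(t)+2n(t)|\beta'(t)|h\le2n(t)\beta(t)+n(t)|\beta'(t)|h+o(h)\;,
\]
so $\beta'(t)=0$. Hence $\beta$ is constant, and $b(p)=b(q)$. As $b$ takes the
same value on proportional vectors, it is constant.
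\end{proof}

\paragraph{Higher dimensions.}

We shall need the following theorem, due to Kakutani \cite{Kak} for real scalars
and to Bohnenblust \cite{Boh} for complex ones: a three-dimensional normed
space is Euclidean if each of its two-dimensional subspaces is the range of a
projection of norm one. It is used as in James's treatment of symmetric
orthogonality \cite{James}.

\begin{theorem}
The geometric opening satisfies the triangle inequality on $G(X)$ if and only
if the Banach space $X$ is isometric to a Hilbert space or is a Radon plane.
\end{theorem}

\begin{proof}
In a Hilbert space the inequality follows from $\Theta(Y,Z)=\norm{P_Y-P_Z}$.
Spaces of dimension at most one are Hilbert spaces, and dimension two is
Lemma~\ref{lem:radon}. So let $\dim X\ge3$, and assume that the triangle
inequality holds. Then every two-dimensional subspace of $X$ is a Radon plane,
and by \eqref{eq:sine} we have $s(x,y)=s(y,x)$ for all nonzero $x,y\in X$.

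Let $P\subset Z\subset X$ be subspaces of dimensions two and three, and choose
a unit vector $x\in Z$ with $\dist(x,P)=1$. For all nonzero $y\in P$ we have
$s(y,x)=s(x,y)=1$, which means that $\norm y\le\norm{y+ax}$ for all $a\in\KK$.
So the projection of $Z$ onto $P$ along $x$ has norm one. It follows that every
three-dimensional subspace of $X$ is Euclidean, and thus $X$ satisfies the
parallelogram law.
\end{proof}

\appendix

\section{Appendix}

The following result is Pisier's \cite{PiWH}. We give a proof because we have
used the dependence of the constants.

\begin{lemma}\label{lem:H}
Let $X$ be a weak Hilbert space with constants $\delta$ and $C$, and let
$x_1,\ldots,x_m$ be a $1$-unconditional family of unit vectors in $X$. Then
\[
\frac\delta C\sqrt m\le\Norm{\sum_{i=1}^mx_i}\le\frac{2C}\delta\sqrt m\;.
\]
\end{lemma}

\begin{proof}
Let $E$ be the span of the family. The coordinate functionals $x_i^*$ form a
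$1$-unconditional family of unit vectors in $E^*$. Take $n\ge\delta m$ and
operators $v:\ell_2^n\to E$ and $w:E\to\ell_2^n$ with $wv=\id$ and
$\norm v\norm w\le C$. Then
\[
\delta m\le\tr(vw)=\sum_ix_i^*(vwx_i)
\le\Bigl(\sum_i|v^*x_i^*|^2\Bigr)^{1/2}\Bigl(\sum_i|wx_i|^2\Bigr)^{1/2}\;.
\]
The last factor is at most $\norm w\sqrt m$. By averaging over signs it is also
at most $\norm w\,\norm{\sum x_i}$. The analogous two bounds hold for the other
factor, and therefore
\[
\Norm{\sum_ix_i}\ge\frac\delta C\sqrt m\;,\qquad
\Norm{\sum_ix_i^*}\ge\frac\delta C\sqrt m\;.
\]
Applying this to subfamilies we see that any sum of $k$ distinct functionals
$x_i^*$ has norm at least $\delta\sqrt k/C$.

Now let $f\in E^*$ have norm one and satisfy $f(\sum x_i)=\norm{\sum x_i}$.
Reorder the family so that $|f(x_1)|\ge\cdots\ge|f(x_m)|$. By unconditionality
$|f(x_k)|\,\norm{x_1^*+\cdots+x_k^*}\le1$, whence
\[
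\Norm{\sum_ix_i}\le\sum_{k=1}^m\frac C{\delta\sqrt k}\le\frac{2C}\delta\sqrt m\;.
\qedhere
\]
\end{proof}

\end{document}
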